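# Informative Imitation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antić and Pei (2026) determine when imitation makes a herd more informative in a steady-state learning model where agents see the last $m$ actions. This paper gives a short, self-contained proof of their main theorem at full strength. The steady state is an i.i.d. distribution with two histories reweighted. When agents are aware of the risky action, the theorem is then Jensen's inequality. When they are initially unaware of it, the theorem follows by comparing one increasing and one decreasing function of the share of informed agents. This comparison replaces the polynomial expansion and coefficient estimates of the original proof, and it treats all cost distributions at once.

**Keywords:** herding, imitation, awareness, Markov chains.

**JEL Codes:** C73, D83.

## 1 Introduction

A run of identical choices can be persuasive even when some of the people in it are only copying. A farmer whose neighbors have all switched to a new seed may switch too, although he cannot tell which of them tested it. One might expect such a run to carry less information as copying becomes more common.

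Antić and Pei (2026) show that the opposite can happen in a steady state. In their model, a share $p$ of agents know whether a risky action is profitable, and a share $\gamma$ find it costly. A *herd* occurs when the last $m$ agents have all taken that action. Their main theorem says that for $m\ge2$, imitation strictly raises the likelihood ratio of a herd if everyone is aware of the risky action. If agents must first learn that the action exists, the conclusion holds exactly when $\gamma\ge1/2$ or $p$ exceeds a threshold.

This paper gives a simpler proof of that theorem, based on two observations. First, imitation and unawareness affect only how long the process stays at the two unanimous histories. The steady state can therefore be read off from that of independent actions, without solving a recursion.

Second, under unawareness the effect of imitation has the sign of $V(p)-W(p)$, for two explicit functions of which $V$ increases and $W$ decreases. Both monotonicity claims follow from the inequality $1-z^n\ge nz^{n-1}(1-z)$. The threshold is the point where the two functions cross, and the condition $\gamma\ge1/2$ says that $V(0)\ge W(0)$.

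The closest work is the original proof (Antić and Pei, 2026, Appendices A and B), which is the only earlier proof I know of. The model and the theorem are theirs. So is the reduction to the sign of a quantity that does not depend on the imitation probability, which I rederive in Lemma 1. Given that reduction, their argument for aware agents is already short, and the difficulty lies in the unaware case. There they write the relevant numerator as $\sum_{i=0}^{m+1}g_i\,p^i(1-p)^{m+1-i}$ and compute all $m+2$ coefficients. They prove that $g_2,\dots,g_m$ are positive by a chain of estimates in $i$, $m$ and $\gamma$, and then give separate arguments for $\gamma\ge1/2$ and $\gamma<1/2$. In the proof below, two derivative bounds do all of this work.

The model belongs to the herding literature begun by Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992), and its treatment of awareness comes from Banerjee (1993). Steady states of other Markov chains on words of fixed length are computed by Usatenko et al. (2003) and Ayyer and Strehl (2011). The reweighting I use is the standard relation between holding times and invariant measures (see Norris, 1997, Section 3.5), and I verify the needed case directly.

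## 2 Baseline Model

I use the baseline model of Antić and Pei (2026). The state $\theta\in\{\underline\theta,\overline\theta\}$ is fixed over time. In each period $t\in\mathbb Z$, a new agent either takes the safe action $0$ and earns zero, or *adopts* the risky action $1$ and earns $\theta$ minus his cost. His cost is $c^*$ with probability $\gamma\in(0,1)$ and $\underline c$ otherwise, where $\underline c<\underline\theta<c^*<\overline\theta$. He is *informed* of $\theta$ with probability $p\in(0,1)$. All these draws are independent of one another and of $\theta$.

A *history* $h\in\{0,1\}^m$ lists the last $m\ge1$ actions, and the agent sees its number of ones, $|h|$. Write $\mathbf 0$ and $\mathbf 1$ for the two constant histories, and call all others *mixed*. History $\mathbf 1$ is a *herd*. There are two awareness cases:

1. In the *aware* case, $j=a$, every agent may adopt.
2. In the *unaware* case, $j=u$, uninformed agents cannot adopt at history $\mathbf 0$.

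Low-cost agents adopt whenever they can, and informed high-cost agents adopt exactly in the high state $\overline\theta$. Uninformed high-cost agents adopt with probability $x\in[0,1]$ at a herd and never adopt elsewhere. Antić and Pei show that every equilibrium has this form when high-cost agents would not adopt on their prior alone. That fact is not needed here, since the theorem concerns every $x$, whether or not it is an equilibrium.

Throughout, let

$$
s:=1-p,\qquad \alpha:=1-\gamma,\qquad \beta:=\alpha+p\gamma=p+s\alpha=1-s\gamma .
$$

The probability that the next agent adopts is as follows.

| State | At a mixed history, or at $\mathbf 0$ if $j=a$ | At $\mathbf 0$ if $j=u$ | At $\mathbf 1$ |
|---|:-:|:-:|:-:|
| High | $\beta$ | $p$ | $\beta+s\gamma x$ |
| Low | $\alpha$ | $p\alpha$ | $\alpha+s\gamma x$ |

Given the state, the history is a finite Markov chain. Every entry in the table is positive, so $\mathbf 1$ can be reached from every history. The chain therefore has a single closed communicating class, and hence a unique invariant distribution $\mu_\theta$. The informativeness of a herd is its likelihood ratio

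$$
L_m^j(x):=\frac{\mu_{\overline\theta}(\mathbf 1)}{\mu_{\underline\theta}(\mathbf 1)} .
$$

## 3 Analysis

The effect of imitation is determined by two numbers: the probabilities $\overline y$ and $\underline y$ of a herd in the high and low states when nobody imitates.

**Lemma 1.** *For every $m\ge1$ and $x\in[0,1]$,*

$$
L_m^j(x)=\frac{\overline y}{\underline y}\cdot\frac{1-sx(1-\underline y)}{1-x(1-\overline y)}, \tag{3.1}
$$

*where $\overline y,\underline y\in(0,1)$ are given by*

$$
(\overline y,\underline y)=
\begin{cases}
(\beta^m,\ \alpha^m) & \text{if } j=a,\\[6pt]
\left(\dfrac{p\beta^m}{p+\alpha\gamma^m s^{m+1}},\ \dfrac{p\alpha^m}{p+s\gamma^m}\right) & \text{if } j=u.
\end{cases} \tag{3.2}
$$

*Consequently, at every $x\in[0,1]$ the derivative of $L_m^j$ has the sign of*

$$
\Delta:=p+s\underline y-\overline y .
$$

Appendix A proves the lemma. The idea is that each constant history has only one exit. Changing the adoption probability there changes how long the chain stays, but not where it goes when it leaves. The main theorem follows by determining the sign of $\Delta$.

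**Theorem 1** (Antić and Pei, 2026, Theorem 1). *If $m=1$, both $L_1^a$ and $L_1^u$ are constant on $[0,1]$. If $m\ge2$, the following hold.*

1. *$L_m^a$ is strictly increasing.*
2. *For $\gamma\ge1/2$, $L_m^u$ is strictly increasing. For $\gamma<1/2$, there is a threshold $p_m(\gamma)\in(0,1)$ such that $L_m^u$ is strictly decreasing if $p<p_m(\gamma)$, constant if $p=p_m(\gamma)$, and strictly increasing if $p>p_m(\gamma)$.*

Appendix B proves the theorem. In the aware case, $\Delta$ has a direct interpretation. Take $m$ agents in the high state who do not imitate. If a single draw makes them all informed or all uninformed, they all adopt with probability $p+s\alpha^m$. If each gets his own draw, they all adopt with probability $(p+s\alpha)^m$. The difference is $\Delta$, and it is positive for $m\ge2$ because a common draw makes unanimous adoption more likely.

In the unaware case, a positive multiple of $\Delta$ equals this same difference plus two corrections of opposite signs. Grouping the positive terms and dividing by $s^2$ shows that $\Delta$ has the sign of $V(p)-W(p)$, where

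$$
V(p):=\frac{\gamma}{s}\sum_{i=1}^{m-1}(\beta^i-\alpha^i)+\alpha\gamma^m s^{m-1},
\qquad
W(p):=(\alpha\gamma)^m\,\frac{1-\alpha s^m}{p+s\gamma^m}. \tag{3.3}
$$

The threshold is the unique solution of $V(p)=W(p)$. This equation also shows that the region where imitation lowers informativeness shrinks exponentially in $m$, uniformly in $\gamma$.

**Corollary 1.** *For $m\ge2$ and $\gamma<1/2$, the threshold satisfies $p_m(\gamma)<2^{2-m}$.*

*Proof.* At $p=p_m(\gamma)$, keeping only the $i=1$ term of $V$ gives $\gamma^2p<V(p)=W(p)<(\alpha\gamma)^m/p$. Since $\alpha\gamma<1/4$, it follows that $p^2<\alpha^2(\alpha\gamma)^{m-2}<4^{2-m}$. ∎

## 4 Concluding Remarks

Imitation makes herds more informative exactly when $\overline y<p+(1-p)\underline y$, a condition on the economy without imitation. For $m\ge2$, convexity settles this condition when agents are aware of the risky action, and the crossing of $V$ and $W$ settles it when they are not.

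**Three cost levels.** Antić and Pei also study an extension with agents who never adopt, in which imitation can occur at mixed histories. Imitation then changes more than holding times, so the reweighting in Appendix A does not replace their general steady-state formula. I make no claim about that extension.

## Appendix A: Proof of Lemma 1

Fix the state and the awareness case. Let $(q,r)=(\beta,\,1-x)$ in the high state and $(q,r)=(\alpha,\,1-sx)$ in the low state. Let $q_0$ be the adoption probability at $\mathbf 0$.

Compare the chain with the benchmark in which agents adopt independently with probability $q$. The benchmark has invariant distribution $\nu(h)=q^{|h|}(1-q)^{m-|h|}$. By the table in Section 2, the two chains have the same transitions out of mixed histories. The only exit from $\mathbf 0$ has probability $q_0$ in place of $q$, and the only exit from $\mathbf 1$ has probability $r(1-q)$ in place of $1-q$. Assign the weights

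$$
w(\mathbf 1)=\nu(\mathbf 1),\qquad w(\mathbf 0)=r\,\frac{q}{q_0}\,\nu(\mathbf 0),\qquad w(h)=r\,\nu(h)\ \text{ for mixed } h .
$$

The flow from one history to a different one (weight times transition probability) is then exactly $r$ times the benchmark flow. Inflow equals outflow at every history in the benchmark, so the same holds here. Thus $w$ is invariant, including when $r=0$.

The total weight is $q^m+r(Z-q^m)$, where $Z:=1+(q/q_0-1)(1-q)^m\ge1$. With $y:=q^m/Z\in(0,1)$, normalizing gives

$$
\mu_\theta(\mathbf 1)=\frac{y}{1-(1-r)(1-y)} .
$$

The ratio of this expression across states is (3.1). If $j=a$, then $Z=1$. If $j=u$, the pair $(q/q_0-1,\ 1-q)$ equals $(s\alpha/p,\ s\gamma)$ in the high state and $(s/p,\ \gamma)$ in the low state. These values give (3.2). Finally, by the quotient rule, the derivative of (3.1) has the sign of $(1-\overline y)-s(1-\underline y)=\Delta$. ∎

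## Appendix B: Proof of Theorem 1

By Lemma 1, it suffices to find the sign of $\Delta$.

**Aware agents.** Here $\Delta=p+s\alpha^m-(p+s\alpha)^m$. This is zero for $m=1$, and it is positive for $m\ge2$ by strict convexity of $z\mapsto z^m$ on $[0,1]$.

**Unaware agents.** The denominators in (3.2) are

$$
D:=p+s\gamma^m\qquad\text{and}\qquad E:=p+\alpha\gamma^m s^{m+1}=D-s\gamma^m(1-\alpha s^m).
$$

Using both expressions for $E$,

$$
\frac{E\Delta}{p}=E+s\alpha^m\frac ED-\beta^m
=\big[p+s\alpha^m-\beta^m\big]+\alpha\gamma^m s^{m+1}-s^2(\alpha\gamma)^m\,\frac{1-\alpha s^m}{D}.
$$

The bracket equals $(1-\beta^m)-s(1-\alpha^m)=s\gamma\sum_{i=1}^{m-1}(\beta^i-\alpha^i)$, by two geometric sums. Hence, with $V$ and $W$ as in (3.3),

$$
\Delta=\frac{ps^2}{E}\,\big[V(p)-W(p)\big]. \tag{B.1}
$$

If $m=1$, then $1-\alpha s=D$, so $V=W=\alpha\gamma$ and $\Delta=0$.

Now fix $m\ge2$ and $\gamma$, and view $V$ and $W$ as differentiable functions of $p\in[0,1)$, with $s=1-p$ and $\beta=\alpha+p\gamma$. For $z\in(0,1]$ and every integer $n\ge1$,

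$$
1-z^n=(1-z)(1+z+\dots+z^{n-1})\ \ge\ nz^{n-1}(1-z). \tag{B.2}
$$

*$V$ is strictly increasing.* Each term $\gamma(\beta^i-\alpha^i)/s$ increases with $p$, because $\beta\ge\alpha$ rises and $s$ falls. The term with $i=1$ is $\gamma^2p/s$, whose derivative is at least $\gamma^2$. The remaining term $\alpha\gamma^ms^{m-1}$ has derivative at least $-(m-1)\alpha\gamma^m$. So (B.2), with $z=\gamma$ and $n=m-1$, gives

$$
V'(p)\ \ge\ \gamma^2\big[1-(m-1)\gamma^{m-2}(1-\gamma)\big]\ \ge\ \gamma^{m+1}>0 .
$$

*$W$ is nonincreasing.* By the quotient rule, $W'(p)$ has the sign of $m\alpha s^{m-1}D-(1-\gamma^m)(1-\alpha s^m)$. This is at most zero, because $1-\gamma^m\ge\alpha$ and (B.2), with $n=m$ and $z\in\{s,\gamma\}$, give

$$
\begin{aligned}
(1-\gamma^m)(1-\alpha s^m)&=(1-\gamma^m)(1-s^m)+(1-\gamma^m)\,\gamma s^m\\
&\ge\alpha\cdot ms^{m-1}p+m\gamma^{m-1}\alpha\cdot\gamma s^m\ =\ m\alpha s^{m-1}D .
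\end{aligned}
$$

Thus $V-W$ is continuous and strictly increasing on $[0,1)$. It tends to $+\infty$ as $p\to1$, since $V(p)\ge\gamma^2p/s$ and $W(p)\le W(0)$. Its initial value

$$
V(0)-W(0)=\alpha\gamma^m-\gamma\alpha^m=\alpha\gamma\,\big(\gamma^{m-1}-\alpha^{m-1}\big)
$$

has the sign of $\gamma-1/2$. If $\gamma\ge1/2$, then $V-W$ is positive on all of $(0,1)$. If $\gamma<1/2$, it has a unique zero $p_m(\gamma)\in(0,1)$, and it is negative below that point and positive above it. By (B.1) and Lemma 1, this proves the theorem. ∎
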